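\documentclass[12pt]{amsart}
\usepackage{microtype,mathpazo,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\can}{\mathrm{can}}

\title{Two Chern Number Equations Characterise Ball Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q30, Secondary 14E30, 14J40, 57R77.}
\keywords{Uniformisation, Chern classes, minimal varieties, crepant resolutions}

\begin{document}

\begin{abstract}
We show that two equations between Chern numbers single out the ball quotients among all minimal varieties of general type, in every dimension $n$ and allowing log terminal singularities. M\"uller's criterion uses $n-1$ equations. We also prove that a linear Chern number inequality which holds for all smooth minimal varieties of general type, and is sharp on ball quotients, involves only the numbers $c_1^{n-i}c_i$ with $i\leq 4$. For $n\geq5$ no such inequality characterises ball quotients, and for odd $n\geq 5$ no single rational linear equation does.
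\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{ball quotient} we mean a projective manifold whose universal cover is the unit ball $\B^n\subseteq\C^n$. Hirzebruch's proportionality principle expresses the Chern numbers of such a manifold $X$ in terms of $K_X^n$. In particular, all of the \emph{defects}
\[
\delta_i(X):=\left(c_i(X)-\binom{n+1}{i}\frac{c_1(X)^i}{(n+1)^i}\right)\cdot K_X^{n-i},\qquad 2\leq i\leq n,
\]
vanish. Let $\cM_n$ be the class of smooth projective $n$-folds with big and nef canonical divisor. On $\cM_2$ one has $\delta_2\geq0$, with equality exactly for ball quotients \cite{Miy77,Yau77}. The same holds in any dimension if $K_X$ is ample \cite{Yau77}. On the whole of $\cM_n$, Greb--Kebekus--Peternell--Taji \cite{GKPT19,GKPT20} proved that $\delta_2\geq 0$, but equality only shows that the canonical model $X_\can$ is a ball quotient up to a finite group action. M\"uller recently completed this to a criterion for $X$ itself:

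\begin{thm*}\emph{(M\"uller \cite[Thm.\ 1.1]{Mul26a})}
A variety $X\in\cM_n$ is a ball quotient if and only if $\delta_2(X)=\delta_3(X)=\dots=\delta_n(X)=0$.
\end{thm*}

We ask how many equations are really needed. Our first result is that two are enough, and that smoothness need not be assumed. For singular $X$, the symbol $c_i(X)\cdot K_X^{n-i}$ denotes the stringy Chern number recalled in Section \ref{sec-stringy}, and $c_1(X)=-K_X$.

\begin{thm}\label{thm-two}
Let $X$ be a projective klt variety of dimension $n\geq2$ with $K_X$ big and nef. Then $X$ is a (smooth) ball quotient if and only if
\[
\delta_2(X)=0\qquad\text{and}\qquad \sum_{i=0}^n c_i(X)\cdot K_X^{n-i}=\frac{n^{n+1}+(-1)^n}{(n+1)^{n+1}}\,K_X^n .
\]
\end{thm}

The second equation says that $\delta_2+\dots+\delta_n=0$. For smooth $X$ its left hand side is $c_n(\Omega_X^{n-1})$. Theorem \ref{thm-two} is the case $k=n$ of the following statement.

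\begin{thm}\label{thm-ineq}
Let $X$ be as in Theorem \ref{thm-two}. Then $\delta_2(X)\geq0$. If $\delta_2(X)=0$, then for every $2\leq k\leq n$
\[
\sum_{i=2}^k\binom{n-i}{k-i}\,\delta_i(X)\geq0 .
\]
Equality holds if and only if $X\to X_\can$ is an isomorphism over a smooth open subset whose complement has codimension at least $k+1$.
\end{thm}

For smooth $X$ with $\delta_2=\dots=\delta_{k-1}=0$ this is \cite[Thm.\ 1.2]{Mul26a}. Thus the hypotheses on $\delta_3,\dots,\delta_{k-1}$ made there can be dropped.

The ideal answer would look like the one for surfaces: a single inequality on $\cM_n$ whose equality cases are the ball quotients. We show that none exists for $n\geq 5$. A \emph{Chern number} will mean a real linear combination of the monomials of degree $n$ in the Chern classes. It is \emph{rational} if its coefficients are.

\begin{thm}\label{thm-class}
Let $n\geq2$ and let $P$ be a Chern number which is nonnegative on $\cM_n$ and vanishes on ball quotients. Then $P$ is a linear combination of the $\delta_i$ with $i\leq4$. If $n\geq5$, there is a variety $X\in\cM_n$, not a ball quotient, on which every such $P$ vanishes.
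\end{thm}

Giving up positivity does not help in the following cases.

\begin{thm}\label{thm-one}
Let $n\geq5$ and let $P$ be a rational Chern number which vanishes on ball quotients. Assume that $n$ is odd, or that $P$ is a linear combination of $\delta_2,\dots,\delta_n$. Then $P$ vanishes on some $X\in\cM_n$ which is not a ball quotient.
\end{thm}

Rationality has to be assumed, since an irrational coefficient merges two rational equations into one. So for every $n\geq5$ the least number of rational combinations of M\"uller's equations which characterise ball quotients is exactly two. For odd $n\geq5$ it remains two if arbitrary rational Chern numbers are allowed. We do not know whether one equation suffices for $n=3,4$, nor whether the last hypothesis of Theorem \ref{thm-one} can be removed for even $n$.

The idea of combining \cite{GKPT20} with Batyrev's stringy Euler number is M\"uller's. He applies it to the largest singular stratum, while we treat all strata at once. The formula we use for this is a numerical version of the McKay correspondence for stringy Chern classes \cite{dFLNU07,Tse07}. A similar expansion over the fixed strata of a ball quotient is used, for a different purpose, by Nakano--Matsukawa \cite{NM26}. A fourfold with $\delta_2=0$ and $K_X$ not ample appears in \cite[Thm.\ D]{Mul26b}; Proposition \ref{prop-examples} provides smooth examples in all dimensions $n\geq3$. Theorems \ref{thm-class} and \ref{thm-one} also require varieties with very large Chern numbers of prescribed sign. Such varieties cannot have ample canonical bundle \cite{DS17}. As in the work of Kotschick \cite{Kot12} and Schreieder--Tasin \cite{ST16}, we organise them by an ideal in the complex bordism ring, relying on Totaro's description of bordism modulo flops \cite{Tot00}.

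All varieties are defined over $\C$, and our terminology is that of \cite{KM98}.

\section{Stringy Chern numbers}\label{sec-stringy}

Let $X$ be a projective klt variety of dimension $n$ with $K_X$ big and nef. Then $K_X$ is semiample and $X\to X_\can$ is a crepant birational morphism. Choose a log resolution $\rho\colon\widetilde X\to X$ with exceptional divisors $D_j$ of log discrepancy $a_j>0$. Put $D_I=\bigcap_{j\in I}D_j$, with $D_\emptyset=\widetilde X$. The \emph{stringy Euler number} of an open subset $U\subseteq X$ is
\[
e_\Str(U)=\sum_I e\big(D_I\cap\rho^{-1}U\big)\prod_{j\in I}(a_j^{-1}-1).
\]

\begin{thm}\emph{(Batyrev \cite[Thms.\ 1.5, 1.9]{Bat99})}\label{thm-bat}
The stringy Euler number does not depend on $\rho$. If a finite group $G$ acts on a smooth quasi-projective variety $V$, freely in codimension one, then
\[
e_\Str(V/G)=\frac1{|G|}\sum_{gh=hg}e(V^g\cap V^h).
\]
\end{thm}

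Following \cite{Alu05,dFLNU07,BS17}, the \emph{stringy Chern numbers} of $X$ are defined by
\begin{equation}\label{eq-def}
\sum_{i=0}^n c_i(X)\cdot K_X^{n-i}\,t^{n-i}:=\sum_I\prod_{j\in I}(a_j^{-1}-1)\int_{D_I}\frac{c(D_I)}{1-t\rho^*K_X}.
\end{equation}
If $\ell$ is sufficiently divisible and $A\in|\ell K_X|$ is general, adjunction shows that the value of \eqref{eq-def} at $t=-\ell$ is $e_\Str(X\setminus A)$. Hence these numbers are independent of $\rho$, they are the usual ones for smooth $X$, and they agree for $X$ and $X_\can$.

\begin{lem}\label{lem-formula}
Let a finite group $G$ act on an $n$-dimensional ball quotient $B$, freely in codimension one. For $c\geq2$ put
\[
v_c:=\frac1{|G|}\sum_{gh=hg}\ \sum_Z K_B^{n-c}\cdot Z\ \geq0,
\]
where $Z$ runs through the components of $B^g\cap B^h$ of codimension $c$. Then
\[
\delta_i(B/G)=\sum_{c=2}^i\binom{n-c+1}{i-c}\Big(\frac{-1}{n+1}\Big)^{i-c}v_c .
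\]
Moreover, $B/G$ is smooth in codimension $k$ if and only if $v_2=\dots=v_k=0$.
\end{lem}

\begin{proof}
The preimage in $B$ of a general $A\in|\ell K_{B/G}|$ is transversal to all fixed loci. Applying Theorem \ref{thm-bat} to its complement shows that the polynomial \eqref{eq-def} of $B/G$ equals
\[
\frac1{|G|}\sum_{gh=hg}\int_{B^g\cap B^h}\frac{c(B^g\cap B^h)}{1-tK_B}
\]
for infinitely many values $t=-\ell$, hence identically. A component $Z$ of dimension $d$ is totally geodesic, so locally a linear subball. The Chern forms of the Bergman metric therefore give $c(Z)=(1-K_B/(n+1))^{d+1}$. The pair $(1,1)$ contributes the term which is subtracted in the definition of $\delta_i$, and the other pairs contribute the stated sum.

As $G$ contains no reflections, the singular locus of $B/G$ is the image of $\bigcup_{g\neq1}B^g$. Since $K_B$ is ample, the last assertion follows.
\end{proof}

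\section{Singular ball quotients}\label{sec-examples}

For $X\in\cM_n$, write the Hilbert polynomial as
\[
\chi(X,mK_X)=\sum_{0\leq j\leq n/2}t_j(X)\,\frac{(m-\frac12)^{n-2j}}{(n-2j)!}.
\]
The $t_j$ are Chern numbers and $t_0=K_X^n$. For $j\geq1$, let $\tau_j$ be the Chern number of the form $t_j-\lambda_jK_X^n$ which vanishes on ball quotients. For instance, $\tau_1=\delta_2/12$. The aim of this section is the following result.

\begin{prop}\label{prop-examples}
Let $3\leq c\leq n$. There is a variety $X\in\cM_n$ which is a crepant resolution of $B/G$, where $B$ is a ball quotient, $G$ has prime order, and $B^G$ is nonempty of pure codimension $c$. It satisfies
\[
\delta_i(X)=0\ \ (i<c),\qquad \delta_c(X)>0,\qquad \tau_j(X)=0\ \ (2j<c).
\]
If $c$ is even, then $X$ can be chosen such that $\tau_{c/2}(X)/\delta_c(X)$ has any given sign and arbitrarily large absolute value.
\end{prop}

Note that $K_X$ is not ample, since $B/G$ is singular. The point of the next lemma is that it controls \emph{all} fixed points.

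\begin{lem}\label{lem-lattice}
Let $p\geq5$ be prime, $\zeta=e^{2\pi i/p}$, and let $w_1,\dots,w_c$ be integers prime to $p$, where $1\leq c\leq n$. There is an $n$-dimensional ball quotient with an automorphism $g$ of order $p$ which has a fixed point, and whose eigenvalues at every fixed point are $\zeta^{w_1},\dots,\zeta^{w_c},1,\dots,1$.
\end{lem}

\begin{proof}
Let $E=\Q(\zeta)$ and $E^+=E\cap\mathbb R$. Pick $a\in\cO_{E^+}$ which is positive, while all its other conjugates are negative. The Hermitian form
\[
H=-a|z_0|^2+|z_1|^2+\dots+|z_n|^2
\]
is definite at the other real places of $E^+$, so $\mathrm U(H,\cO_E)$ is a cocompact lattice in $\mathrm U(n,1)$ \cite{Bor63}. Let $\Gamma$ be its principal congruence subgroup of level $M$, where $M$ is a high power of $p\,|N_{E^+/\Q}(a)|$. Then $\Gamma$ is torsion-free and acts freely on the ball $\B^n$ of negative lines. The matrix $g_0=\mathrm{diag}(1,\dots,1,\zeta^{w_1},\dots,\zeta^{w_c})$ induces an automorphism $g$ of $\B^n/\Gamma$ with a fixed point.

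Any fixed point of $g$ is represented by a negative line $\ell$ fixed by some $\gamma\in g_0\Gamma$. Then $\gamma^p\in\Gamma$ fixes $\ell$, so $\gamma^p=1$. The projector $\frac1p\sum_i\zeta^{-ji}\gamma^i$ onto the $\zeta^j$-eigenspace of $\gamma$ is congruent modulo $M/p$ to that of $g_0$. In particular it is integral and, by comparing traces, of the same rank. Apply it to the standard basis of the $\zeta^j$-eigenspace of $g_0$. We obtain a basis of the eigenspace of $\gamma$. Let $\Delta\in E^+$ be the ratio of the Gram determinants of these two bases.

At the places dividing $pa$, the number $\Delta$ is close to $1$, hence a local norm from $E$. At the other finite places $E/E^+$ is unramified and both eigenlattices are unimodular, being orthogonal summands of a unimodular lattice. So $\Delta$ is a local norm there too. It is also positive at the real places where $H$ is definite. By the product formula, $\Delta>0$ at the remaining place. Thus corresponding eigenspaces of $\gamma$ and $g_0$ have the same signature. It follows that $\gamma$ acts trivially on $\ell$, and its eigenvalues on the tangent space $\mathrm{Hom}(\ell,\ell^\perp)$ are as claimed.
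\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-examples}]
We apply Lemma \ref{lem-lattice} to one of the following weight vectors $w$, in which $k\geq2$ and $\xi$ is repeated $k$ times:
\begin{enumerate}
\item[(I)] $c=k+1$, $\ w=(\xi,\dots,\xi,1)$, $\ p=k\xi+1$;
\item[(II)] $c=k+2$, $\ w=(\xi,\dots,\xi,k,1)$, $\ p=k\xi+k+1$, $\ k\mid\xi$.
\end{enumerate}
By Dirichlet's theorem, $p$ can be taken to be an arbitrarily large prime in either case. Let $G=\langle g\rangle$ and $Z=B^G$. As the weights add up to $p$, the quotient $B/G$ is Gorenstein.

The singularities $\frac1p(w)$ belong to the series studied in \cite{DH98,DHH98}, and can be resolved as follows. The star subdivision of the junior simplex at $w/p$ produces charts of type $\frac1{w_l}(w_1,\dots,-p,\dots,w_c)$, with $-p$ in position $l$. In each of them the group acts nontrivially on at most three coordinates. Continue with star subdivisions at all other lattice points of the simplex, in a fixed order. The result is smooth, because a lattice triangle without further lattice points is unimodular.

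This construction globalises. Each of these lattice points corresponds to a power of $g$, and defines a monomial valuation in local eigencoordinates with weights in $[0,1)$. A change of eigencoordinates replaces a coordinate by a series of monomials of the same character. Their weights are nonnegative and congruent to the old weight modulo $\Z$, hence not smaller. So the valuation is independent of the coordinates and is defined along each component of $Z$. A star subdivision is the Proj of the algebra of valuation ideals, so we get a projective crepant resolution $X\to B/G$, and $X\in\cM_n$.

Put $\nu=K_B^{n-c}\cdot Z>0$. By Lemma \ref{lem-formula}, $\delta_i(X)=0$ for $i<c$ and $\delta_c(X)=(p-1/p)\nu$. Since quotient singularities are rational, $\chi(X,mK_X)$ is the invariant part of $\chi(B,mK_B)$. By the holomorphic Lefschetz formula, $\chi(X,mK_X)-\frac1p\chi(B,mK_B)$ is a polynomial in $m$ of degree at most $n-c$, in which $m^{n-c}/(n-c)!$ has coefficient $\nu s$, where
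\[
s=\frac1p\sum_{j=1}^{p-1}\prod_{l=1}^c\frac1{1-\zeta^{jw_l}} .
\]
Hence $\tau_j(X)=0$ for $2j<c$, and $\tau_{c/2}(X)=\nu s$ if $c$ is even.

Let $c$ be even. In the sum $s$ we may replace $w$ by $kw$, which is congruent modulo $p$ to
\[
v=(-1,\dots,-1,k),\qquad\text{resp.}\qquad v=(-k-1,\dots,-k-1,k^2,k).
\]
Near $\theta=0$, the function $\prod_l(1-e^{iv_l\theta})^{-1}$ equals $(-1)^{c/2}\theta^{-c}/\prod v_l+O(|\theta|^{1-c})$. Its other poles modulo $2\pi$ have order at most $c-1$, because $v$ is primitive. Their distance from the points $2\pi j/p$ is at least a constant times $1/p$. Therefore
\[
s=\frac{2(-1)^{c/2}\sum_{j\geq1}j^{-c}}{(2\pi)^c\prod_l v_l}\;p^{c-1}+O(p^{c-2}).
\]
The product $\prod v_l$ is negative in case (I), where $k$ is odd, and positive in case (II), where $k$ is even. Letting $p\to\infty$ proves the last assertion.
\end{proof}

\section{Degenerations}\label{sec-degen}

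Let $\MU$ be the rational complex bordism ring, graded by complex dimension, and let $\MU_+$ be its ideal of elements of positive degree. Chern numbers are the linear forms on $\MU_n$. The kernel of the $n$-th power sum $s_n$ of the Chern roots consists of the decomposable classes. Let $\MSU$ be the subring of classes all of whose Chern numbers divisible by $c_1$ vanish. We use the \emph{twisted $\chi_y$-genus}
\[
\psi(X)=\sum_i(-L)^i\chi(X,\Omega^i_X\otimes K_X^{m})\in\Q[L,m].
\]
Put $x=[\mP^1]$. Let $y_2,y_3,y_4\in\MSU$ be the classes $\frac12[\mathrm{K3}]$, $-\frac1{100}[X_5]$ and $\frac1{387}([X_6]-2y_2^2)$, where $X_d\subseteq\mP^{d-1}$ is a smooth hypersurface of degree $d$. Then
\[
\psi(y_2)=1+10L+L^2,\quad \psi(y_3)=L(1+L),\quad \psi(y_4)=L(1+4L+L^2).
\]

\begin{thm}\emph{(H\"ohn, Totaro; see \cite[\S1, \S3, Thm.\ 4.1]{Tot00})}\label{thm-totaro}
Let $J\subseteq\MU$ be the kernel of the complex elliptic genus. Then $\MU/J$ is the polynomial ring $\Q[x,y_2,y_3,y_4]$, and the image of $\MSU$ is $\Q[y_2,y_3,y_4]$. The genus $\psi$ factors through $\MU/J$ and is injective on it in each degree $n\leq11$.
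\end{thm}

Thus $J$ is generated by one polynomial generator of $\MU$ in each degree $n\geq5$. Two projective crepant resolutions of one variety have the same class modulo $J$ \cite{BL03,Wan03}. Consider the ideals
\[
I_0=J+(y_2y_3,\ y_3y_4,\ y_3^3),\qquad I=I_0+(y_3^2,\ y_2y_4,\ y_4^2).
\]

\begin{prop}\label{prop-ideal}
Let $P$ be a Chern number in dimension $n$.
\begin{enumerate}
\item If $P\geq0$ on $\cM_n$, then $P$ vanishes on $I$.
\item If $P$ is rational and $P(X)\neq0$ for all $X\in\cM_n$ with $K_X$ not ample, then $P$ vanishes on $I_0$. If moreover $n=6$, then $P|_{\MSU_6}$ is not a nonzero multiple of $c_6$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{Attaching nodal curves}\label{ssec-construction}

Let $\pi\colon V\to C$ be a morphism with connected fibres from a smooth projective $(n-1)$-fold onto a smooth curve, with general fibre $F$. We call it \emph{admissible} if $K_V+aF$ is big and nef for some $a$. A \emph{word} is a sequence $\Phi=(D_1,\dots,D_l)$ of smooth divisors, repetitions allowed, whose sum is $\pi^*\Delta$ for a divisor $\Delta$ on $C$. We put $\deg\Phi=\deg\Delta$.

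Start with $V\times\mP^1$ and its section $V\times\{0\}$. For $i=1,\dots,l$, blow up the copy of $D_i$ in the strict transform of this section. Call the result $W_\Phi$ and put
\[
\mu(\Phi)=[W_\Phi]-[V\times\mP^1]\in\MU_n.
\]
The $i$-th centre has normal bundle $\cO(D_i)\oplus\cO(-D_1-\dots-D_{i-1})$. A blow-up changes the bordism class by an amount depending only on the centre and its normal bundle, and divisors pulled back from $C$ are trivial on $D_i$. So $\mu$ is additive under concatenation of words.

Let $\Sigma$ be the blow-up of $\mP^1\times\mP^1$ at $(0,0)$, mapped to $\mP^1$ by the second projection. Fix once and for all a double cover $S\to\Sigma$ branched along a general, sufficiently ample curve $R$. Then $K_{S/\mP^1}$ is ample, and the fibre $\Gamma_0$ of $S$ over $0$ consists of two smooth curves meeting in two nodes.

Suppose that $\Delta=\phi^*(0)$ for a morphism $\phi\colon C\to\mP^1$. Such a $\phi$ exists if $\deg\Delta\geq2g(C)$. After rescaling $\phi$, we may assume that $\phi\pi$ is smooth over the branch points of $R\to\mP^1$. The fibre product $V\times_{\mP^1}\Sigma$ is the blow-up of $V\times\mP^1$ along $\pi^*\Delta\times\{0\}$. Near the nodes it is given by $uv=f_1\cdots f_l$, where $f_i$ is a local equation of $D_i$. The variety $W_\Phi$ is its standard crepant resolution, with charts $u_iv_i=f_i$. Put
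\[
X_\Phi:=W_\Phi\times_\Sigma S .
\]
This is a double cover of $W_\Phi$ branched along the smooth divisor $V\times_{\mP^1}R$. Hence $X_\Phi$ is smooth, and its canonical divisor is the pull-back of $K_V\boxtimes K_{S/\mP^1}$. In particular, $X_\Phi\to C$ is admissible if $V\to C$ is, and $X_\Phi\in\cM_n$ if $K_V$ is big and nef. If $\Phi$ contains a repetition, then $X_\Phi$ contains $K$-trivial curves.

The Chern numbers of $[X_\Phi]-2[W_\Phi]$ are integrals over the branch divisor of universal polynomials in the Chern classes of $V$ and in classes pulled back from the curve $R$. A point of $R$ pulls back to $\deg\Phi$ copies of $F$. Therefore
\begin{equation}\label{eq-class}
[X_\Phi]=\beta(V)+\alpha(\Phi),\qquad \alpha(\Phi):=\deg\Phi\cdot\gamma(F)+2\mu(\Phi),
\end{equation}
for fixed linear maps $\beta\colon\MU_{n-1}\to\MU_n$ and $\gamma\colon\MU_{n-2}\to\MU_n$.

\begin{lem}\label{lem-tune}
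Let $\Phi^+,\Phi^-$ be words on an admissible fibration $V\to\mP^1$.
\begin{enumerate}
\item The classes $\alpha(\Phi^\pm)$ are limits of positive multiples of classes of members of $\cM_n$.
\item If $P$ is a rational Chern number with $P(\alpha(\Phi^+))>0>P(\alpha(\Phi^-))$, then $P(X)=0$ for some $X\in\cM_n$ with $K_X$ not ample.
\end{enumerate}
\end{lem}

\begin{proof}
Pull $V$ back to a double cover $C\to\mP^1$ branched over many general points. We obtain $V'\to C$ with $K_{V'}$ big and nef and $g(C)\geq1$. Pull back further along a connected \'etale cover of $C$ of any degree $e$. Choosing one preimage of each relevant point of $\mP^1$, we lift the words $\Phi^\pm$ without changing $\alpha(\Phi^\pm)$. Now concatenate $a$ copies of $\Phi^+$ and $b$ copies of $\Phi^-$, with $a+b$ large. By \eqref{eq-class} we get a member of $\cM_n$ of class
\[
e\beta(V')+a\,\alpha(\Phi^+)+b\,\alpha(\Phi^-),
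\]
whose canonical divisor is not ample. This proves (1). For (2), choose $e$ such that $eP(\beta(V'))\in\Z P(\alpha(\Phi^+))+\Z P(\alpha(\Phi^-))$. Then $P$ vanishes on the above class for suitable, arbitrarily large $a,b$.
\end{proof}

\subsection{Flops}

Write $\Phi^r$ for the $r$-fold concatenation of $\Phi$. Reordering a word does not change its class $\alpha$ modulo $J$, since it amounts to choosing another crepant resolution.

\begin{lem}\label{lem-flop}
For $n\geq5$ there is an admissible fibration $V\to\mP^1$ of dimension $n-1$ with words $\Phi^\pm$ and reorderings $\Phi^\pm_r$ of $(\Phi^\pm)^r$ such that $s_n(\alpha(\Phi^\pm_r))/r\to\pm\infty$.
\end{lem}

\begin{proof}
Consider the blow-up of a centre $D$ of codimension two with normal roots $a,u$ and exceptional divisor $E$. By \cite[Thm.\ 15.4]{Ful98}, it changes $s_n$ by
\begin{multline*}
\int\big((a-E)^n+(u-E)^n+E^n-a^n-u^n\big)\\
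=\int_D\left(\frac{(u-a)^n-u^n}{a(u-a)}+\frac{(a-u)^n-a^n}{u(a-u)}\right).
\end{multline*}
In our situation $a=D$ as a class on $V$. Put $v=a-u$ and $p(u,v)=((u+v)^n-u^n-v^n)/uv$. The integral becomes $\int_V\big((-v)^{n-1}-u^{n-1}-a\,p(u,v)\big)$. For a word with partial sums $S_i=D_1+\dots+D_i$, the first two terms telescope to zero, and so
\begin{equation}\label{eq-sn}
s_n(\mu(\Phi))=-\sum_i D_i\cdot p(-S_{i-1},S_i).
\end{equation}

Let an involution act on $\mathbb F_1\times(\mP^1)^{n-3}$ by $-1$ on the fibres of $\mathbb F_1=\mP(\cO\oplus\cO(1))$ and on all the other factors. Its fixed locus consists of curves with normal bundles $\cO(\pm1)\oplus\cO^{n-3}$, and both signs occur. Blow them up, take the quotient, and map it to the quotient of the last factor. Let $V\to\mP^1$ be a double cover of the result branched along a general, sufficiently ample divisor, so that $K_V$ is ample. The fibre over $0$ has the form $2D+\sum D'_j$, where all divisors are smooth and the $D'_j$, which come from the exceptional divisors, are disjoint. The numbers $(D'_j)^{n-1}$ take both signs.

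Let $D'$ be one of the $D_j'$ and let $D''$ be the sum of the others. Put $\Phi=(D,D,D'',D')$ and $\Phi_r=(D,D,D'')^r(D')^r$. By \eqref{eq-sn}, $s_n(\mu(\Phi_r))-s_n(\mu(\Phi^r))$ is a polynomial in $D,D',D''$ which is divisible by $D'$. It can thus be evaluated on $D'$, where $D''\equiv0$ and $D\equiv-D'/2$. The result is $-(f(r)-rf(1))(D')^{n-1}$, where
\[
f(r)=Q(r)+(-\tfrac12)^{n-1}Q(2r),\qquad Q(r)=\sum_{i=1}^rp(i,1-i).
\]
For odd $n$ we have $Q(r)\sim\frac n{n-2}r^{n-2}$. For even $n$,
\[
Q(r)=\frac2{n-1}r^{n-1}+\frac{n(n+1)}{6(n-3)}r^{n-3}+O(r^{n-4}).
\]
So $f(r)$ is asymptotic to a positive multiple of $r^{n-2}$, resp.\ $r^{n-3}$, and $f(r)/r\to\infty$. It remains to choose $D'$ with $(D')^{n-1}$ of either sign.
\end{proof}

\subsection{Chains of K3 surfaces}

For a smooth closed subvariety $U\subseteq V$ put $\psi_V(U)=\sum_i(-L)^i\chi(U,\Omega_U^i\otimes K_V^m)$. By \cite{BSY10}, $\psi_V$ extends to an additive function on the Grothendieck group of varieties over $V$. It is multiplied by $L-1$ on passing to a $\mathbb G_m$-bundle.

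Let $\Phi=\sum m_jD_j$ be a fibre of $V\to\mP^1$ with simple normal crossing support and open strata $D_I^\circ$. We regard $\Phi$ as a word in any order, and define
\[
z_\Phi(t)=\sum_{I\neq\emptyset}\psi_V(D_I^\circ)\prod_{j\in I}w_{m_j},\qquad w_a=\frac{(L-1)t^a}{L-t^a}.
\]
This is a realisation of the motivic zeta function of Denef--Loeser \cite{DL98}, although we will not need their theory. Let $\partial=(L-1)\,t\frac d{dt}$. Then
\begin{equation}\label{eq-w}
w_a(1)=1,\qquad \partial w_a=a\,w_a\,(L-1+w_a).
\end{equation}

\begin{lem}\label{lem-zeta}
In this situation the following hold.
\begin{enumerate}
\item The difference $\psi(\alpha(\Phi))-2\,\partial z_\Phi(1)$ depends only on the Chern numbers of $F$.
\item Let $\Psi$ be a word consisting of $r$ copies of $\Phi$ and of divisors in other fibres. Then the fibre $\Phi'$ of $X_\Psi\to\mP^1$ lying over $\Phi$ has simple normal crossing support, and $z_{\Phi'}=(b+2r\partial)z_\Phi$ for a fixed $b\in\Q[L,m]$.
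\end{enumerate}
\end{lem}

\begin{proof}
(1) The pull-back of $K_V$ to $W_\Phi$ is $K_{W_\Phi}+\sigma_0+\sigma_\infty$, where $\sigma_0,\sigma_\infty$ are the strict transforms of the two sections. Their normal bundles are $\cO(-\Phi)$ and $\cO$. So twisting by $K_V$ instead of the canonical bundle changes $\psi(\mu(\Phi))$ by a term depending only on the Chern numbers of $F$. With this twist, blowing up $D_j$ adds $L\psi_V(D_j)$. By \eqref{eq-w}, the total is $L\sum m_j\psi_V(D_j)=\partial z_\Phi(1)$.

(2) Over $D_I^\circ$, the family $X_\Psi\to V$ is obtained from $D_I^\circ\times\Gamma_0$ by replacing each of the two nodes by a chain. The chain has $\nu=r\sum_{j\in I}m_j$ nodes, joined by $\nu-1$ copies of $\mathbb G_m$. Away from the nodes $X_\Psi\to V$ is smooth, so the multiplicities of $\Phi'$ are the $m_j$ with $j\in I$. At $rm_j$ nodes of each chain the equation of $D_j$ splits as $f_j=uv$, which gives one further branch of multiplicity $m_j$. The two branches belong to different components, as one sees over the generic point of $D_j$. Thus the support of $\Phi'$ has simple normal crossings, and the term of $z_\Phi$ indexed by $I$ is multiplied by
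\[
\psi_S(\Gamma_0^{\mathrm{reg}})+2(\nu-1)(L-1)+2r\sum_{j\in I}m_jw_{m_j}=b+2r\sum_{j\in I}m_j(L-1+w_{m_j}),
\]
where $b=\psi_S(\Gamma_0^{\mathrm{reg}})-2(L-1)$. We conclude by \eqref{eq-w}.
\end{proof}

To produce both signs we twist chains of K3 surfaces by an involution, in the spirit of the Borcea--Voisin construction. The double covers are resolved as in \cite{CH07}.

\begin{lem}\label{lem-chain}
For every $r\geq1$ there is an admissible fibration $V\to\mP^1$ of dimension four with two fibres $\Phi^\pm$ of simple normal crossing support, such that neither $z_{\Phi^\pm}-rz_\pm$ nor the Chern numbers of the general fibre depend on $r$. Here
\[
z_\pm=(L-1)^2\sum_{j\geq0}\big(2j\,q\,t^{2j}+(2j+1)\,g\,t^{2j+1}\big)L^{-j},
\]
with $q=1+(10+\epsilon)L+L^2$ and $g=\epsilon(1+L)$, where $\epsilon=3$ for $z_+$ and $\epsilon=-9$ for $z_-$.
\end{lem}

\begin{proof}
Let $s$ be the coordinate on the second factor of $\mP^3\times\mP^1$ and let $\sigma$ be the involution $s\mapsto-s$. Fix $o\in\mP^3$. Over each of $s=0$ and $s=\infty$, blow up $2r$ times the point where the strict transform of $\{o\}\times\mP^1$ meets the fibre. Call the result $\mathbf P$. Each of these two fibres becomes a reduced chain $E_0+\dots+E_{2r}$, in which $E_i$ is a $\mP^1$-bundle over $\mP^2$ for $0<i<2r$. The involution $\sigma$ lifts to $\mathbf P$, and its fixed locus is the union of the even components.

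Let $\mathcal E_0$, $\mathcal E_\infty$ be the divisors $\sum iE_i$ over $0$ and $\infty$, and put $\mathcal L_\bullet=\cO(1,2r)(-\mathcal E_\bullet)$. The ideal $(z_1,z_2,z_3,s^{2r})$ at $(o,0)$ pulls back to $\cO(-\mathcal E_0)$, and similarly at $\infty$. So $\mathcal L_0$ and $\mathcal L_\infty$ are generated by $\sigma$-invariant sections. Let $R_1,R_2,R_3$ be the zero divisors of general invariant sections of $\mathcal L_0^6\otimes\mathcal L_\infty^2$, $\mathcal L_\infty^2$ and $\mathcal L_\infty^2$. By Bertini's theorem, they form a simple normal crossing divisor together with the two chains.

Blow up $R_1\cap R_2$, and then the intersection of the strict transforms of $R_1+R_2$ and $R_3$. Let $U$ be the double cover branched along the strict transform of $R_1+R_2+R_3$, which is now smooth. Since $K_{\mathbf P}=\cO(-4,-2)+3\mathcal E_0+3\mathcal E_\infty$, the divisor $K_U$ is the pull-back of $\cO(2,12r-2)$. Write $U$ as $w^2=f$ with $f$ invariant, and let $\iota$ be the lift of $\sigma$ with $w\mapsto-w$. Its fixed locus is cut out by $w=0$ on the even components, so it is smooth of codimension two. Let $V$ be the quotient by $\iota$ of the blow-up of this locus. Then $V$ is a crepant resolution of $U/\iota$, and $s^2\colon V\to\mP^1$ is admissible. Its general fibre is a resolved double cover of $\mP^3$ branched along surfaces of degrees $8,2,2$. Let $\Phi^-$ and $\Phi^+$ be the fibres over $0$ and $\infty$. They have simple normal crossing support. The components coming from the $E_i$ have multiplicity two, and the new exceptional components have multiplicity one.

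For $0<i<2r$, the divisor $\sum R_j$ meets $E_i$ in the preimage of a plane sextic. This sextic is smooth over $0$ and a union of three conics over $\infty$. Its normalisation $G$ has Euler number $-18$, resp.\ $6$, that is, $2\epsilon$. The component of the fibre of $U$ over $E_i$ is a $\mP^1$-bundle over a K3 surface, which is the double cover of a rational surface $M$ branched along $G$. On all these components $K_U$ is trivial. The $\chi_y$-genera of $G$ and $M$ are $g$ and $q$, since $2e(M)-e(G)=24$.

The open part of an odd component gives a $\mathbb G_m$-bundle over $M\setminus G$ and one over $G$. It contributes $(L-1)q\,w_2$ to $z_{\Phi^\pm}$. Now take an even component with $0<i<2r$, including the exceptional divisor over it. Over a point of $M\setminus G$ it contributes $(L-1+2w_2)\,w_2$. Over a point of $G$, the last factor $w_2$ is replaced by the contribution $Lw_1+w_1w_2=(1+L/t)w_2$ of the exceptional line. So one odd and one even component together contribute
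\[
(L-1)q\,w_2+(L-1+2w_2)\,w_2\,(q+gL/t)=z_\pm .
\]
The contributions of $E_0$ and $E_{2r}$ do not depend on $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ideal}]
Let $5\leq n\leq9$ and $d=n-3$. Start with the fibration of Lemma \ref{lem-chain} and apply the construction of Section \ref{ssec-construction} $n-5$ times, always to the word made of $r$ copies of each of the two special fibres. We obtain an admissible fibration of dimension $n-1$ with two special fibres, again called $\Phi^\pm$. The Chern numbers of its general fibre do not depend on $r$. By Lemma \ref{lem-zeta},
\[
\lim_{r\to\infty}\frac{\psi(\alpha(\Phi^\pm))}{(2r)^{n-4}}=\partial^{d-1}z_\pm(1)=2^dLA_d(L)\,q+LB_d(L)\,g .
\]
Here $A_d$ and $B_d$ are the Eulerian polynomials of types A and B, defined by $\sum_{j\geq0} j^du^j=uA_d(u)/(1-u)^{d+1}$ and $\sum_{j\geq0}(2j+1)^du^j=B_d(u)/(1-u)^{d+1}$. Their coefficients are:
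\[
\begin{array}{c|l|l}
d&A_d&B_d\\\hline
2&1,1&1,6,1\\
3&1,4,1&1,23,23,1\\
4&1,11,11,1&1,76,230,76,1\\
5&1,26,66,26,1&1,237,1682,1682,237,1\\
6&1,57,302,302,57,1&1,722,10543,23548,10543,722,1
\end{array}
\]
By Theorem \ref{thm-totaro}, the classes $\alpha(\Phi^\pm)/(2r)^{n-4}$ converge in $\MU/J$. Comparing coefficients, their limits $\theta_\pm$ are obtained by putting $\epsilon=3$ and $\epsilon=-9$ in the following table.
\begin{equation}\label{eq-table}
\begin{array}{c|l}
n&\theta_\pm\\\hline
5&(4+\epsilon)\,y_2y_3\\
6&(8+\epsilon)\,y_2y_4+18\epsilon\,y_3^2\\
7&(16+\epsilon)\,y_2^2y_3+72\epsilon\,y_3y_4\\
8&(32+\epsilon)\,y_2^2y_4+(384+150\epsilon)\,y_2y_3^2+96\epsilon\,y_4^2\\
9&(64+\epsilon)\,y_2^3y_3+(2304+756\epsilon)\,y_2y_3y_4+3240\epsilon\,y_3^3
\end{array}
\end{equation}
Similarly, apply the construction once to $V=\mP^1$ and $r$ copies of a point. For the special fibre $\Phi$ of the resulting surface, $\psi(\alpha(\Phi))/4r$ tends to $\partial^2w_1(1)=L(1+L)$. Since $J$ is zero in degree three, Lemma \ref{lem-tune}(1) shows that $y_3$ is a limit of positive multiples of classes from $\cM_3$.

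We now prove (1) and (2) by induction on $n$. There is nothing to show for $n\leq4$. Let $I'$ denote $I$ in case (1) and $I_0$ in case (2). For $X'\in\cM_j$ with $0<j<n$, the Chern number $P(\,\cdot\times X')$ satisfies the same hypothesis as $P$. Products of hypersurfaces of large degree span $\MU_j$, so by induction $P$ vanishes on $I'\cdot\MU_+$. In both cases, Lemma \ref{lem-tune} shows that $P\circ\alpha$ cannot take a positive and a negative value on two words of the same admissible fibration.

As $P$ vanishes on $J\cdot\MU_+$, its restriction to $J$ is $\lambda s_n$ for some $\lambda$. For the words of Lemma \ref{lem-flop} we have $\alpha(\Phi_r^\pm)-r\alpha(\Phi^\pm)\in J$. Hence $P(\alpha(\Phi^\pm_r))=\lambda s_n(\alpha(\Phi_r^\pm))+O(r)$, which forces $\lambda=0$. So $P$ vanishes on $J$, and we are done if $n\geq10$. For $n\leq 9$ we get
\[
P(\theta_+)P(\theta_-)\geq0 .
\]
For $n=5,7,9$, and for $n=8$ in case (1), table \eqref{eq-table} shows that modulo $I'\cdot\MU_+$ the classes $\theta_\pm$ are multiples of $y_2y_3$, $y_3y_4$, $y_3^3$ and $y_4^2$ respectively, with coefficients of opposite signs. So $P$ vanishes on these generators.

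It remains to treat $n=6$. In case (1), $P$ is nonnegative on $\theta_+$, $\theta_-$ and $y_3^2$, while $\theta_++11\theta_-+1728y_3^2=0$. Hence $P$ vanishes on all three classes, and so on $y_3^2$ and $y_2y_4$. In case (2), the last assertion follows from $c_6(\theta_+)=1008$ and $c_6(\theta_-)=-720$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm-ineq}]
Put $Y=X_\can$, so that $\delta_i(X)=\delta_i(Y)$. Let $S\subseteq Y$ be the intersection of $n-2$ general members of $|\ell K_Y|$, with $\ell$ sufficiently divisible. It has quotient singularities $\C^2/G_x$. The stringy second Chern number and the orbifold second Chern number $\widehat c_2$ obey the same adjunction formula. By Theorem \ref{thm-bat} and the orbifold Gauss--Bonnet formula,
\[
\ell^{n-2}\big(c_2(Y)-\widehat c_2(Y)\big)\cdot K_Y^{n-2}=e_\Str(S)-\widehat c_2(S)=\sum_x\Big(\kappa_x-\frac1{|G_x|}\Big)\geq0,
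\]
where $\kappa_x$ is the number of conjugacy classes of $G_x$. This is the computation of \cite[Lem.\ 3.1]{Mul26a}. By \cite[Thm.\ 1.1]{GKPT19},
\[
\big(2(n+1)\widehat c_2(Y)-nK_Y^2\big)\cdot K_Y^{n-2}\geq0,
\]
and by \cite[Thm.\ 1.5]{GKPT20} equality implies that $Y=B/G$ for a ball quotient $B$ and a finite group $G$ acting freely in codimension one. Thus $\delta_2(X)\geq0$, and if $\delta_2(X)=0$, then Lemma \ref{lem-formula} applies to $Y$. It gives
\[
\sum_{i=2}^k\binom{n-i}{k-i}\delta_i(X)=\sum_{c=2}^kv_c\sum_{l=0}^{k-c}\binom{n-c-l}{k-c-l}\binom{n-c+1}{l}\Big(\frac{-1}{n+1}\Big)^l .
\]
The inner sum alternates and begins with a positive term. The absolute values of consecutive terms have ratio
\[
\frac{k-c-l}{n-c-l}\cdot\frac{n-c+1-l}{(l+1)(n+1)}<1 .
\]
So each inner sum is positive. This proves the inequality, and equality means that $v_2=\dots=v_k=0$, that is, that $Y$ is smooth in codimension $k$. Finally, the crepant morphism $X\to Y$ is an isomorphism over the smooth locus of $Y$, by \cite[Cor.\ 2.31, Cor.\ 2.63]{KM98}.
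\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
By the binomial theorem, the second equation is equivalent to $\delta_2+\dots+\delta_n=0$. So ball quotients satisfy both equations. Conversely, if both hold, then the case $k=n$ of Theorem \ref{thm-ineq} shows that $X\cong B/G$ is smooth. Hence $G$ acts freely and $X$ is a ball quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
By Proposition \ref{prop-ideal}, $P$ factors through $\MU/I$. In degree $n$ this quotient is spanned by the classes $x^{n-2j}y_2^j$, $x^{n-3}y_3$ and $x^{n-4}y_4$; here and below, terms with negative exponents are omitted.

The Hilbert polynomial $\psi|_{L=0}$ is a ring homomorphism which kills $J$, $y_3$ and $y_4$, and sends $x^{n-2j}y_2^j$ to $(1-2m)^{n-2j}$. The map $X\mapsto\int_Xc(X)e^{sK_X}$ is a ring homomorphism too. It kills $J$, being the limit of $\psi$ for $L=e^{-u}$, $m=s/u$ and $u\to0$. It sends $x,y_2,y_3,y_4$ to $2-2s,12,2,6$. It follows that the Chern numbers $t_j$, $c_3K^{n-3}$ and $c_4K^{n-4}$ vanish on $I$ and form a basis of the dual of $(\MU/I)_n$. As $P$ vanishes on ball quotients, we can write
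\[
P=b_2\delta_2+b_3\delta_3+b_4\delta_4+\sum_{j\geq2}a_j\tau_j .
\]

Suppose that some $a_j$ is nonzero, and let $j$ be the largest such index. Take $X$ from Proposition \ref{prop-examples} with $c=2j$. Then $P(X)=a_j\tau_j(X)$ if $j>2$, and $P(X)=a_2\tau_2(X)+b_4\delta_4(X)$ if $j=2$. In both cases a suitable choice of $X$ gives $P(X)<0$, a contradiction. This proves the first assertion.

For the second, take $X$ from Proposition \ref{prop-examples} with $c=n\geq5$. It satisfies $\delta_2=\delta_3=\delta_4=0$ and $\delta_n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Suppose not. Then Proposition \ref{prop-ideal}(2) applies to $P$. We claim that $P$ vanishes on $\MSU_n$.

If $n$ is odd, every monomial of degree $n\geq5$ in $y_2,y_3,y_4$ is divisible by $y_2y_3$, $y_3y_4$ or $y_3^3$. So $\MSU_n\subseteq I_0$, and the claim follows. If $P=\sum a_i\delta_i$, then $P=a_nc_n$ on $\MSU_n$. For $n\neq6$, the ideal $I_0$ contains a monomial of degree $n$ in $y_2,y_3$. Its Euler number is nonzero, so $a_n=0$. For $n=6$, the last assertion of Proposition \ref{prop-ideal} gives $a_6=0$.

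Now let $X\to B/G$ be as in Proposition \ref{prop-examples} with $c=n$. Chern numbers divisible by $c_1$ can be computed on a general pluricanonical divisor, which avoids the finitely many singular points of $B/G$. Hence $[X]-[B]/|G|\in\MSU_n$. Therefore $P(X)=P(B)/|G|=0$, although $X$ is not a ball quotient. This is a contradiction.
\end{proof}

\end{document}
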